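\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\conv}{conv}
\numberwithin{equation}{section}

\begin{document}
\title{Unimodular Triangulations with Nonunimodal Face Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $f^\ast$-vector of a lattice polytope records its Ehrhart polynomial in a binomial basis, and it is the face vector of every unimodular triangulation of the polytope.
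It always increases on its first half and decreases on its last quarter, but it can fail to be unimodal for polytopes that have no unimodular triangulation.
We show that the existence of such a triangulation does not restore unimodality.
In every large dimension $d$ we construct smooth polytopes with regular unimodular flag triangulations, and reflexive simplices with regular unimodular triangulations, whose $f^\ast$-vectors have at least a constant times $\sqrt d$ peaks.
For a fixed number of peaks, the valleys can be exponentially deep in $d$.
The simplices have symmetric and unimodal $h^\ast$-vectors, which answers a question of Beck, Deligeorgaki, Hlavacek and Valencia-Porras.
The peaks of the smooth examples can be placed anywhere in the third quarter, so the known ranges of monotonicity are asymptotically optimal for this class.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
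\label{sec: introduction}
Let $P\subset\R^d$ be a $d$-dimensional \emph{lattice polytope}, that is, the convex hull of finitely many points of $\Z^d$.
By a theorem of Ehrhart \cite{E62}, the count $E(P;t):=|tP\cap\Z^d|$ is a polynomial of degree $d$ in $t\in\Z_{\geq0}$.
We study the \emph{$f^\ast$-vector} $(f_0^\ast,\ldots,f_d^\ast)$ of $P$, which was introduced by Breuer \cite{B12} and is defined by
$$
E(P;t)=\sum_{j=0}^d f_j^\ast\binom{t-1}{j}.
$$
A triangulation of $P$ into lattice simplices is \emph{unimodular} if the vertices of each maximal simplex form an affine basis of $\Z^d$.
In this case $f_j^\ast$ is the number of $j$-dimensional faces of the triangulation.
A triangulation is \emph{regular} if it is induced by a convex lifting of its vertices, and it is \emph{flag} if its minimal nonfaces have two elements.
The polytope $P$ is \emph{smooth} if the primitive edge directions at each vertex form a basis of $\Z^d$.
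It is \emph{reflexive} if it has an interior lattice point at lattice distance one from every facet.

A sequence is \emph{unimodal} if it weakly increases up to some index and weakly decreases afterwards.
Face vectors of simplicial polytopes need not be unimodal \cite{BL81,Bj81}, although they increase on their first half and decrease on their last quarter \cite{Bj94}.
Bj\"orner and Farley \cite{BF05} proved the same partial unimodality for the numbers of chains in a distributive lattice, whose unimodality had been conjectured by Neggers.
These chains are, up to two cone points, the faces of a unimodular triangulation of an order polytope.
Beck, Deligeorgaki, Hlavacek and Valencia-Porras \cite{BDHV24} then proved that every lattice polytope of dimension $d\geq2$ satisfies
\begin{equation}
\label{eqn: known ranges}
f_0^\ast\leq f_1^\ast\leq\cdots\leq f_{\lfloor d/2\rfloor}^\ast
\qquad\mbox{and}\qquad
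f_{\lfloor 3d/4\rfloor}^\ast\geq\cdots\geq f_d^\ast.
\end{equation}
They also showed that the $f^\ast$-vector is unimodal for $d\leq13$, and they gave a nonunimodal example with $d=15$.
Their example has no unimodular triangulation.
This leaves the problem of whether $f^\ast$ is unimodal for polytopes that do have one, where it is an actual face vector.
To our knowledge this problem has remained open.

The corresponding problem for the \emph{$h^\ast$-polynomial}, defined by
$$
\sum_{t\geq0}E(P;t)z^t=\frac{h_0^\ast+h_1^\ast z+\cdots+h_d^\ast z^d}{(1-z)^{d+1}},
$$
has received much more attention.
Reflexive polytopes with regular unimodular triangulations have symmetric and unimodal $h^\ast$-vectors \cite{A05,BR07}.
For polytopes with the integer decomposition property, log-concavity was disproved in \cite{HKN25}.
Recently Ferroni \cite{F26} disproved unimodality as well, even for smooth polytopes with regular unimodular flag triangulations.
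A dip in the $h^\ast$-vector need not survive in the $f^\ast$-vector, because the change of basis spreads each coefficient $h_i^\ast$ over a binomial distribution.
In the other direction, it is asked in \cite{BDHV24} whether a polytope with unimodal $h^\ast$-vector can have a nonunimodal $f^\ast$-vector.

We settle both problems on $f^\ast$-vectors.
We prove that there is a constant $\gamma>0$ such that, whenever $2\leq p\leq\gamma\sqrt d$, there is a $d$-polytope whose $f^\ast$-vector has $p$ peaks, with each valley lower than its two neighboring peaks by a factor of at least $\exp(\gamma d/p^2)$.
The polytope can be a reflexive simplex with a regular unimodular triangulation (Theorem~\ref{thm: simplices}), in which case its $h^\ast$-vector is symmetric and unimodal.
It can instead be a smooth polytope with a regular unimodular flag triangulation (Theorem~\ref{thm: smooth}).
In the smooth case, any fixed number of peaks can be placed in any prescribed part of the range that \eqref{eqn: known ranges} leaves uncovered (Theorem~\ref{thm: location}).

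The smooth examples are Cayley sums of boxes, which is the class used in \cite{F26}.
They are assembled from the matrices of that paper by repeating each row.
The new ingredient is the mechanism that produces the valleys.
We sort the lattice points of all dilates by one integer parameter $k$, which for the simplices is the common last digit in base $m$ of the lattice distances to the facets of a base simplex.
The contribution of each $k$ is a product of polynomials of degree at most two.
For a suitable $m$, two distant ranges of $k$ carry comparable weight and contribute faces of very different dimensions, as in a first-order phase transition of a mean-field model.

The paper is organized in the following way.
In Section~\ref{sec: peaks}, we define two-phase families of polynomials and show that their powers have many peaks.
In Section~\ref{sec: family}, we exhibit such a family.
In Sections~\ref{sec: simplices} and~\ref{sec: smooth}, we realize it by reflexive simplices and by smooth polytopes, respectively.

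\section{Peaks and Two-Phase Polynomials}
\label{sec: peaks}
In this section we fix notation and reduce the construction of many peaks to the construction of two.
Throughout the paper the variables $z$ and $u$ are related by
$$
u=\frac{z}{1-z},\qquad z=\frac{u}{1+u},\qquad 1+u=\frac1{1-z}.
$$
We will repeatedly use the identity
\begin{equation}
\label{eqn: binomial series}
\sum_{x\geq0}\binom{x}{j}z^x=u^j(1+u).
\end{equation}
It shows that the Ehrhart series of $P$, written in the variable $u$, is the \emph{$f^\ast$-polynomial}
\begin{equation}
\label{eqn: f polynomial}
F(P;u):=1+\sum_{j=0}^df_j^\ast u^{j+1}=\sum_{t\geq0}E(P;t)z^t.
\end{equation}

\begin{definition}
\label{def: peaks}
Let $\delta\geq1$.
A sequence $(b_i)$ of nonnegative numbers \emph{has $p$ peaks of depth $\delta$} if there are indices $i_1<j_1<i_2<\cdots<j_{p-1}<i_p$ such that
$$
\min(b_{i_s},b_{i_{s+1}})>\delta\, b_{j_s}\qquad\mbox{for }s=1,\ldots,p-1.
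$$
We apply the same term to a polynomial through its sequence of coefficients.
\end{definition}

A sequence with two peaks of any depth is not unimodal.

\begin{example}[A simplex with no unimodular triangulation]
\label{ex: known example}
The $15$-dimensional simplex of \cite{BDHV24} has $h^\ast$-polynomial $1+131z^8$.
Its $f^\ast$-polynomial is therefore $(1+u)^{16}+131u^8(1+u)^8$, and
$$
(f_8^\ast,f_9^\ast,f_{10}^\ast)=(12488,\,11676,\,11704).
$$
This simplex has normalized volume $132$ and no lattice points besides its vertices, so it has no unimodular triangulation.
\end{example}

A nonzero polynomial $B(u)$ with nonnegative coefficients determines a random variable $X$ with $\E\,u^X=B(u)/B(1)$.
We call $X$ the \emph{random variable of $B$}, and we call $\E X$ the \emph{mean of $B$}.
Products of polynomials correspond to sums of independent random variables.

\begin{definition}
\label{def: two-phase}
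Let $B_r(u)$, for all large integers $r$, be polynomials of degree at most $4r$.
They form a \emph{two-phase family} if there are real numbers $a_0\neq a_1$, a constant $C\geq1$, and decompositions $B_r=B_{r,0}+B_{r,1}$ into nonzero polynomials with nonnegative coefficients such that:
\begin{enumerate}
\item $C^{-1}\leq B_{r,1}(1)/B_{r,0}(1)\leq C$, and
\item for $i=0,1$ and all $y\geq0$, the random variable $X_{r,i}$ of $B_{r,i}$ satisfies
$$
\Prob\big(|X_{r,i}-a_ir|\geq y\big)\leq C\exp\left(-\frac{y^2}{Cr}\right).
$$
\end{enumerate}
\end{definition}

\begin{proposition}
\label{prop: powers}
For every two-phase family $(B_r)$ there is a constant $\gamma_0>0$ with the following property.
Let $M\geq1$, and let $\Pi(u)$ be a product of $N\geq0$ polynomials of degree one with nonnegative coefficients.
Let $\pi$ be the mean of $\Pi$, and suppose that
$$
\Lambda:=\frac{r^2}{Mr+N}\geq\frac1{\gamma_0}.
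$$
Then $\Pi\cdot B_r^{3M}$ has $M+1$ peaks of depth $e^{\gamma_0\Lambda}$, located at positive degrees in the interval $[\pi,\pi+12Mr]$.
\end{proposition}

\begin{proof}
Since $r\geq\Lambda$, choosing $\gamma_0$ small allows us to assume that both $r$ and $\Lambda$ are large.
By symmetry we may also assume that $a_1>a_0$.
Put $\mu_i:=\E X_{r,i}$ and $\Delta:=\mu_1-\mu_0$.
Condition (2) gives $\mu_i=a_ir+O(\sqrt r)$, and so
$$
\Delta\geq(a_1-a_0)r/2\geq8.
$$
By the standard characterizations of sub-Gaussian variables \cite[Proposition 2.5.2 and Lemma 2.6.8]{V18}, it also gives a constant $C_1\geq1$ such that
$$
\E\exp\big(s(X_{r,i}-\mu_i)\big)\leq\exp(C_1rs^2)\qquad\mbox{for all }s\in\R.
$$

Let $Y$ be the random variable of $\Pi\cdot B_r^{3M}$, and let $Y_l$ be that of $\Pi\cdot B_{r,0}^{3M-l}B_{r,1}^l$.
The law of $Y$ is the mixture of the laws of $Y_0,\ldots,Y_{3M}$ with weights
$$
w_l=\binom{3M}{l}\rho^l(1-\rho)^{3M-l},\qquad \rho:=\frac{B_{r,1}(1)}{B_r(1)}.
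$$
Comparing consecutive weights and using condition (1), we obtain
\begin{equation}
\label{eqn: weights}
w_l\leq(2C)^{|l-j|}\,w_j\qquad\mbox{for }M\leq j\leq2M\mbox{ and all }l.
\end{equation}
The mean of $Y_l$ is $\nu+l\Delta$, where $\nu:=\pi+3M\mu_0$.
Moreover, $Y_l$ is an independent sum of $3M$ variables as above and of $N$ variables with values in $\{0,1\}$.
Hence its centered moment generating function is at most $\exp(3C_1(Mr+N)s^2)$.
The Chernoff bound now gives a constant $\gamma_1>0$, depending only on the family, such that
\begin{equation}
\label{eqn: chernoff}
\Prob\big(|Y_l-\nu-l\Delta|\geq n\Delta/8\big)\leq2e^{-\gamma_1n^2\Lambda}\qquad\mbox{for all }n\geq1.
\end{equation}

Consider the windows
\begin{align*}
I_j&:=\{i\in\Z:|i-\nu-j\Delta|\leq\Delta/8\}&&(M\leq j\leq2M),\\
J_j&:=\{i\in\Z:|i-\nu-(j+\tfrac12)\Delta|\leq\Delta/4\}&&(M\leq j<2M).
\end{align*}
They are disjoint and occur in the order $I_M,J_M,I_{M+1},\ldots,I_{2M}$.
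Since $\Delta\geq8$, every $J$-window has at least as many elements as every $I$-window.
By \eqref{eqn: chernoff} with $n=1$, we have $\Prob(Y\in I_j)\geq w_j/2$ for large $\Lambda$.

Now fix $M\leq j<2M$ and $j'\in\{j,j+1\}$.
Every $l$ equals $j+n$ or $j+1-n$ for a unique $n\geq1$.
For this $n$ we have $|l-j'|\leq n$, and the distance from $\nu+l\Delta$ to $J_j$ is at least $(n-\frac34)\Delta\geq n\Delta/8$.
By \eqref{eqn: weights} and \eqref{eqn: chernoff}, for large $\Lambda$,
$$
\Prob(Y\in J_j)\leq4w_{j'}\sum_{n\geq1}\big(2Ce^{-\gamma_1\Lambda}\big)^n\leq16Ce^{-\gamma_1\Lambda}\,w_{j'}.
$$
Thus the largest coefficient of $\Pi\cdot B_r^{3M}$ on $I_{j'}$ is positive, and it is at least $e^{\gamma_1\Lambda}/(32C)$ times the smallest coefficient on $J_j$.
This factor exceeds $e^{\gamma_1\Lambda/2}$ for large $\Lambda$, which gives the peaks.
Finally, all the windows lie strictly between $\nu\geq\pi\geq0$ and $\nu+3M\Delta=\pi+3M\mu_1\leq\pi+12Mr$.
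\end{proof}

\section{A Two-Phase Family}
\label{sec: family}
We now construct the two-phase family that underlies all of our examples.
For $c,\epsilon_1,\epsilon_2\geq0$ and $\epsilon=(\epsilon_1,\epsilon_2)$, define
$$
Q_\epsilon(c,u):=(c+\epsilon_1)(c+\epsilon_2)+(2c+1+\epsilon_1+\epsilon_2)u+2u^2.
$$
Its coefficients are the forward differences at $x=0$ of $(x+c+\epsilon_1)(x+c+\epsilon_2)$.
So \eqref{eqn: binomial series} gives
\begin{equation}
\label{eqn: Q series}
\sum_{x\geq0}(x+c+\epsilon_1)(x+c+\epsilon_2)z^x=(1+u)\,Q_\epsilon(c,u).
\end{equation}
We write $Q_0$ for the case $\epsilon=(0,0)$.
For integers $m>r\geq1$, the polynomials of interest are
\begin{equation}
\label{eqn: B}
B_{m,r}^{\epsilon}(u):=\sum_{k=0}^{m-1}u^k(1+u)^{m-1-k}\,Q_\epsilon(k/m,u)^r.
\end{equation}
In Subsection~\ref{subsec: rate} we study the function that governs the size of the summands.
In Subsection~\ref{subsec: balancing} we choose $m$ so that two groups of summands balance.

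\subsection{The rate function}
\label{subsec: rate}
For $c\geq0$, put
$$
q(c):=Q_0(c,1)=c^2+2c+3
\qquad\mbox{and}\qquad
g(c):=\log\frac{q(c)}3.
$$
All logarithms are natural.

\begin{lemma}
\label{lem: rate}
The function $g(c)/c$ on $(0,\infty)$ attains its maximum $\tau$ at a unique point $c_1$.
We have $\frac12<c_1<1$ and $\log2<\tau\leq1/\sqrt2$, and the following hold.
\begin{enumerate}
\item There are $\kappa,\kappa'>0$ such that $\psi(c):=\tau c-g(c)$ satisfies
\begin{align*}
\psi(c)&\geq\kappa c&&\mbox{for }c\in[0,\tfrac12]\cup[1,\infty),\\
\kappa(c-c_1)^2\leq\psi(c)&\leq\kappa'(c-c_1)^2&&\mbox{for }c\in[\tfrac12,1].
\end{align*}
\item The function
$$
a(c):=\frac{\tau(1+c)}{2\log2}+\frac{2c+5}{q(c)}
$$
satisfies $a(c_1)<a(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
$$
g'(c)=\frac{2(c+1)}{(c+1)^2+2}
\qquad\mbox{and}\qquad
g''(c)=\frac{2\big(2-(c+1)^2\big)}{q(c)^2}.
$$
Let $\eta(c):=cg'(c)-g(c)$, so that $(g(c)/c)'=\eta(c)/c^2$.
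Since $\eta(0)=0$ and $\eta'(c)=cg''(c)$, the function $\eta$ strictly increases on $[0,\sqrt2-1]$ and strictly decreases afterwards.
Furthermore,
$$
\eta(\tfrac12)=\tfrac6{17}-\log\tfrac{17}{12}>0.352-0.349>0
\qquad\mbox{and}\qquad
\eta(1)=\tfrac23-\log2<0.
$$
So $\eta$ has a unique positive zero $c_1$, and it lies in $(\frac12,1)$.
The function $g(c)/c$ strictly increases before $c_1$ and strictly decreases after it.
In particular $\tau>g(1)=\log2$.
Also $\tau=g'(c_1)\leq g'(\sqrt2-1)=1/\sqrt2$.

The first bound in (1) follows from this monotonicity of $g(c)/c=\tau-\psi(c)/c$.
The second follows from Taylor's theorem, because $\psi(c_1)=\psi'(c_1)=0$ and $\psi''=-g''$ is continuous and positive on $[\frac12,1]$.

For (2), we substitute $\tau=2(c_1+1)/q(c_1)$ to get
$$
a(c_1)-a(0)=\frac{\tau c_1}{2\log2}-\frac{c_1(5c_1+4)}{3q(c_1)}
=\frac{c_1}{q(c_1)}\left(\frac{c_1+1}{\log2}-\frac{5c_1+4}{3}\right).
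$$
Since $\log2>0.693>\frac9{13}$, the last factor is less than
$$
\frac{13(c_1+1)}{9}-\frac{5c_1+4}3=\frac{1-2c_1}{9}<0.\qedhere
$$
\end{proof}

\begin{remark}[The role of the lattice]
\label{rmk: lattice}
The lemma depends on the strict convexity of $\log q$ near $c=0$, and by \eqref{eqn: Q series} we have $2q(c)=\sum_{x\geq0}2^{-x}(x+c)^2$.
If this sum is replaced by an integral over $x\geq0$, the result is log-concave in $c$ by Pr\'ekopa's theorem.
The two phases are therefore an effect of counting lattice points and are invisible to volumes.
\end{remark}

\subsection{Balancing the two phases}
\label{subsec: balancing}
From now on we set
\begin{equation}
\label{eqn: m}
m=m(r):=\left\lceil\frac1{\log2}\left(\tau r+\frac{\log r}{2c_1}\right)\right\rceil.
\end{equation}
By the bounds on $\tau$, we have $r<m\leq2r$ for all large $r$.
The logarithmic term compensates for the different widths of the two phases.

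\begin{proposition}
\label{prop: two-phase}
Let $m=m(r)$, and let $\epsilon=\epsilon(r)\in[0,1/m]^2$ be arbitrary.
Then the polynomials $B_r:=B_{m,r}^{\epsilon}$ form a two-phase family.
So do the polynomials $B_r+R_r$, whenever the $R_r$ have nonnegative coefficients, have degree at most $4r$, and satisfy $R_r(1)/B_r(1)=O(e^{-\beta r})$ for some $\beta>0$.
\end{proposition}

\begin{proof}
All implied constants below are independent of $r$ and $k$.
The degree of $B_r$ is $m-1+2r\leq4r$.
Write $c:=k/m$.
Let $B_{r,0}$ be the sum of the terms of \eqref{eqn: B} with $c\leq\frac12$, and let $B_{r,1}$ be the sum of the remaining terms.
We put $c_0:=0$ and $a_i:=a(c_i)$, so that $a_0\neq a_1$ by Lemma~\ref{lem: rate}.

Let $\omega_k$ be the value of the $k^{th}$ term at $u=1$, divided by $2^{m-1}3^r$.
We have $Q_\epsilon(c,1)=q(c)(1+O(1/r))$, and $k\log2=\tau rc+\frac{c\log r}{2c_1}+O(1)$ by \eqref{eqn: m}.
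Hence
\begin{equation}
\label{eqn: omega}
\omega_k=\exp\left(-r\psi(c)-\frac{c\log r}{2c_1}+O(1)\right).
\end{equation}

Suppose first that $c\leq\frac12$.
Then $\omega_k=O(e^{-\kappa rc})$ and $\omega_0\geq1$.
Since $c^2\leq c$ and $rc\geq k/2$, it follows that
\begin{equation}
\label{eqn: phase 0}
1\leq\sum_{c\leq1/2}\omega_k\leq\sum_{c\leq1/2}\omega_ke^{\kappa rc^2/2}=O(1).
\end{equation}
Suppose next that $\frac12<c<1$, and put $s:=\sqrt r\,(c-c_1)$.
Since $\log r\leq2c_1\sqrt r$, equation \eqref{eqn: omega} and Lemma~\ref{lem: rate} give
$$
-\kappa's^2-|s|-O(1)\leq\log\big(\sqrt r\,\omega_k\big)\leq-\kappa s^2+|s|+O(1).
$$
As $k$ varies, $s$ runs through an arithmetic progression whose step $\sqrt r/m$ lies between $\frac12r^{-1/2}$ and $r^{-1/2}$.
For large $r$ this progression extends beyond both ends of $[-1,1]$.
So there is a constant $\beta_0>0$ with
\begin{equation}
\label{eqn: phase 1}
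\beta_0\leq\sum_{c>1/2}\omega_k\leq\sum_{c>1/2}\omega_ke^{\kappa r(c-c_1)^2/2}=O(1).
\end{equation}
The bounds \eqref{eqn: phase 0} and \eqref{eqn: phase 1} prove condition (1) of Definition~\ref{def: two-phase}.

For condition (2), we sample $X=X_{r,i}$ in two steps.
First we choose $k$ from the range of $B_{r,i}$ with probability proportional to $\omega_k$.
Then we sample the random variable of the $k^{th}$ term.
We bound the three summands in
$$
X-a_ir=\big(X-\E[X\mid k]\big)+\big(\E[X\mid k]-ra(c)\big)+r\big(a(c)-a(c_i)\big).
$$
Given $k$, the variable $X-k$ is an independent sum of at most $2r$ variables with values in $\{0,1\}$ and $r$ variables with values in $\{0,1,2\}$.
By Hoeffding's inequality \cite{H63}, the first summand is at least $y$ in absolute value with probability at most $2e^{-y^2/(3r)}$.
The second summand is $O(\log r)$, because
$$
\E[X\mid k]=\frac{m-1+k}{2}+r\,\frac{2c+5+\epsilon_1+\epsilon_2}{Q_\epsilon(c,1)}=ra(c)+O(\log r).
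$$
For the third, \eqref{eqn: phase 0} and \eqref{eqn: phase 1} give $\E\exp(\kappa r(c-c_i)^2/2)=O(1)$.
By Markov's inequality,
$$
\Prob\big(r|c-c_i|\geq y\big)=O\big(e^{-\kappa y^2/(2r)}\big),
$$
and the function $a$ is Lipschitz on $[0,1]$.
These three bounds, together with $\log r\leq\sqrt r$, prove condition (2).

For the last assertion we add $R_r$ to $B_{r,1}$.
Condition (1) still holds, and each tail probability in condition (2) grows by at most $O(e^{-\beta r})$.
Put $K:=4+|a_1|$.
The new tail probability is zero for $y>Kr$, while for $y\leq Kr$ we have $e^{-\beta r}\leq\exp(-\beta y^2/(K^2r))$.
So condition (2) holds with a larger constant.
\end{proof}

\section{The Reflexive Simplices}
\label{sec: simplices}
In this section we realize the polynomials \eqref{eqn: B} by reflexive simplices, and we realize their powers by free sums.
Our triangulations come from the following result.

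\begin{theorem}
\cite[Theorem 2.8]{HPPS21}
\label{thm: chimney}
Let $P$ be a lattice polytope, and let $\ell$ be an affine function with integer coefficients that is nonnegative on $P$.
If $P$ has a regular unimodular triangulation, then so does the lattice polytope
$$
\{(x,y):x\in P,\ 0\leq y\leq\ell(x)\}.
$$
If the first triangulation is flag, then the second can be chosen to be flag.
\end{theorem}

\subsection{The building block}
\label{subsec: block}
Let $S_m:=\conv(e_1,\ldots,e_{m-1},-e_1-\cdots-e_{m-1})\subset\R^{m-1}$.
Its dilate $tS_m$ is defined by the nonnegativity of the linear forms
$$
\lambda_m(y,t):=t-\sum_{i=1}^{m-1}y_i
\qquad\mbox{and}\qquad
\lambda_i(y,t):=\lambda_m(y,t)+my_i\quad(1\leq i<m).
$$
For $1\leq r<m$, we place a triangle over each point of $S_m$ for each of the first $r$ forms:
$$
S_{m,r}:=\big\{(y,v,w)\in S_m\times\R_{\geq0}^r\times\R_{\geq0}^r:\ v_i+w_i\leq3\lambda_i(y,1)\mbox{ for }1\leq i\leq r\big\}.
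$$

\begin{lemma}
\label{lem: block}
The polytope $S_{m,r}$ is a reflexive simplex of dimension $m+2r-1$ with a regular unimodular triangulation.
For $\epsilon=(\frac1{3m},\frac2{3m})$, its $f^\ast$-polynomial is
$$
F(S_{m,r};u)=\left(\frac{9m^2}{2}\right)^r(1+u)\,B_{m,r}^\epsilon(u).
$$
\end{lemma}

\begin{proof}
The cones from the origin over the facets of $S_m$ form a regular unimodular triangulation.
We apply Theorem~\ref{thm: chimney} twice for each $i\leq r$, first with $\ell=3\lambda_i$ and then with $\ell=3\lambda_i-v_i$.
This shows that $S_{m,r}$ is a lattice polytope of dimension $m+2r-1$ with a regular unimodular triangulation.
The inequalities $\lambda_i\geq0$ with $i\leq r$ are redundant, so $S_{m,r}$ is defined by $(m-r)+3r$ inequalities and is a simplex.
These inequalities have integer coefficients, and each has slack one at the lattice point with $y=0$ and all $v_i=w_i=1$.
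Hence $S_{m,r}$ is reflexive.

The map $(y,t)\mapsto(\lambda_1,\ldots,\lambda_m)$ is a bijection from $\Z^m$ to the set of integer vectors whose entries are congruent to one another modulo $m$.
It satisfies $\sum_i\lambda_i=mt$.
So the lattice points of all the dilates $tS_m$ are parametrized by
$$
\lambda_i=k+mx_i,\qquad 0\leq k<m,\qquad x\in\Z_{\geq0}^m,\qquad t=k+x_1+\cdots+x_m.
$$
For $i\leq r$, the number of choices for the integer pair $(v_i,w_i)$ is
$$
\binom{3\lambda_i+2}{2}=\frac{9m^2}{2}\left(x_i+\frac km+\frac1{3m}\right)\left(x_i+\frac km+\frac2{3m}\right).
$$
Summing over $x$ by means of \eqref{eqn: f polynomial} and \eqref{eqn: Q series}, we find that
$$
F(S_{m,r};u)=\left(\frac{9m^2}{2}\right)^r\sum_{k=0}^{m-1}z^k(1+u)^mQ_\epsilon(k/m,u)^r.
$$
The formula follows since $z^k(1+u)^m=u^k(1+u)^{m-k}$.
\end{proof}

\begin{example}[The smallest block]
\label{ex: smallest block}
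For $m=2$ and $r=1$, Lemma~\ref{lem: block} gives
\begin{align*}
F(S_{2,1};u)&=(1+u)\big[(1+u)(1+27u+36u^2)+u(10+45u+36u^2)\big]\\
&=1+39u+146u^2+180u^3+72u^4.
\end{align*}
Indeed, $S_{2,1}$ is a tetrahedron of normalized volume $72$, and its three lattice layers contain $1$, $10$ and $28$ lattice points.
\end{example}

\subsection{Free sums}
\label{subsec: free sums}
For polytopes $P\subset\R^d$ and $P'\subset\R^{d'}$ that contain the origin, their \emph{free sum} is
$$
P\oplus P':=\conv\big((P\times\{0\})\cup(\{0\}\times P')\big).
$$
The product formula in the next lemma is due to Braun \cite{B06} and to Beck, Jayawant and McAllister \cite{BJM13}.
Its use for building reflexive simplices is due to Braun and Davis \cite{BD16}.
We include a proof that also keeps track of the triangulations.

\begin{lemma}
\label{lem: free sum}
Let $P\subset\R^d$ and $P'\subset\R^{d'}$ be full-dimensional reflexive simplices with regular unimodular triangulations.
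Translate them so that the origin is a vertex of $P$ and is the interior lattice point of $P'$.
Then $P\oplus P'$ is a reflexive simplex of dimension $d+d'$ with a regular unimodular triangulation, and
$$
F(P\oplus P';u)=\frac{F(P;u)\,F(P';u)}{1+u}.
$$
\end{lemma}

\begin{proof}
The free sum is the convex hull of the $d$ nonzero vertices of $P$ and the $d'+1$ vertices of $P'$, so it is a simplex.
Let $\varphi(y):=\min\{s\geq0:y\in sP'\}$.
Since $P'$ is reflexive, $\varphi$ takes integer values on $\Z^{d'}$.
Since $0\in P$, we have
$$
t(P\oplus P')=\{(x,y):\varphi(y)\leq t,\ x\in(t-\varphi(y))P\}.
$$
The series $\sum_{y\in\Z^{d'}}z^{\varphi(y)}$ is $1-z$ times the Ehrhart series of $P'$, and the product formula follows from \eqref{eqn: f polynomial}.
Equivalently, the $h^\ast$-polynomials multiply.
By Hibi's theorem \cite{H92}, a lattice polytope is reflexive if and only if its $h^\ast$-polynomial is symmetric of degree equal to its dimension.
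Hence $P\oplus P'$ is reflexive.

The domains of linearity of the convex function $\varphi$ form a regular subdivision of $P\oplus P'$.
Its maximal cells are the joins of $P$ with the facets of $P'$.
Let $\omega$ and $\omega'$ be heights that induce the given triangulations $T$ of $P$ and $T'$ of $P'$.
Give $(x,0)$ the height $\delta\omega(x)$ for $x\in P\cap\Z^d$, and give $(0,y)$ the height $1+\delta\omega'(y)$ for $y\in\partial P'\cap\Z^{d'}$.
For small $\delta>0$, the resulting regular subdivision refines each of these cells according to $\omega$ and $\omega'$ (see \cite[Section 2.3]{DRS10}).
Its maximal cells are thus the joins of a maximal simplex $\sigma$ of $T$ with a maximal simplex $\sigma'$ of the restriction of $T'$ to $\partial P'$.
The vertices of $\sigma'$ form a basis of $\Z^{d'}$, because $\sigma'$ is unimodular and lies in a facet at lattice distance one from the origin.
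So these joins are unimodular simplices.
\end{proof}

We can now prove the first of our main results.

\begin{theorem}
\label{thm: simplices}
There is a constant $\gamma>0$ with the following property.
For all integers $d$ and $p$ with $2\leq p\leq\gamma\sqrt d$, there is a reflexive $d$-simplex with a regular unimodular triangulation whose $f^\ast$-vector has $p$ peaks of depth $\exp(\gamma d/p^2)$.
Its $h^\ast$-vector is symmetric and unimodal.
\end{theorem}

\begin{proof}
Put $M:=p-1$, $r:=\lfloor d/(12M)\rfloor$ and $m:=m(r)$.
If $\gamma$ is small, then $r$ is large, $r\geq d/(24M)$, and $r<m\leq2r$.
In particular, $N_0:=d-3M(m+2r-1)$ is nonnegative.

Using Lemma~\ref{lem: free sum} repeatedly, form the free sum $P$ of $3M$ copies of $S_{m,r}$ and $N_0$ copies of $[-1,1]$.
This is a reflexive $d$-simplex with a regular unimodular triangulation.
Since $F([-1,1];u)=(1+u)(1+2u)$, Lemma~\ref{lem: block} shows that $F(P;u)$ is a positive multiple of
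$$
(1+u)(1+2u)^{N_0}\,B_{m,r}^\epsilon(u)^{3M},\qquad\epsilon=\left(\tfrac1{3m},\tfrac2{3m}\right).
$$
By Proposition~\ref{prop: two-phase}, we may apply Proposition~\ref{prop: powers} with $N=N_0+1\leq d+1$.
Here
\begin{equation}
\label{eqn: Lambda}
\Lambda=\frac{r^2}{Mr+N}\geq\frac{r^2}{3d}\geq\frac{d}{1728\,p^2}\geq\frac1{1728\,\gamma^2}.
\end{equation}
For small $\gamma$ we thus obtain $p$ peaks of depth $e^{\gamma_0\Lambda}\geq\exp(\gamma d/p^2)$.
They occur at positive degrees of $F(P;u)$, so they are peaks of the $f^\ast$-vector.
The last assertion holds for every reflexive polytope with a regular unimodular triangulation \cite{BR07}.
\end{proof}

\section{The Smooth Polytopes}
\label{sec: smooth}
We now turn to smooth polytopes and flag triangulations.
Let $A$ be a nonnegative integer matrix with $n$ rows and $s$ columns, and let $\ell_1,\ldots,\ell_n$ be the linear forms on $\R^s$ given by its rows.
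Write $|b|$ for the sum of the coordinates of $b\in\R^s$.
When all entries of $A$ are positive, the polytope
$$
\C(A):=\big\{(b,w)\in\R_{\geq0}^s\times\R_{\geq0}^n:\ |b|=1,\ w_j\leq\ell_j(b)\mbox{ for }1\leq j\leq n\big\}
$$
is a Cayley sum of boxes of dimension $n+s-1$, which we regard in the lattice of its affine span.
It is smooth, and by Theorem~\ref{thm: chimney} it has a regular unimodular flag triangulation \cite[Propositions 2.1--2.3]{F26}.
Counting the choices of $w$ for each $b$ gives, as in \cite[Theorem 3.1]{F26},
\begin{equation}
\label{eqn: cayley}
F(\C(A);u)=\sum_{b\in\Z_{\geq0}^s}z^{|b|}\prod_{j=1}^n\big(1+\ell_j(b)\big).
\end{equation}

\subsection{A limit of smooth polytopes}
\label{subsec: limit}
For any nonnegative integer matrix $A$, define
$$
G_A(u):=\sum_{b\in\Z_{\geq0}^s}z^{|b|}\prod_{j=1}^n\ell_j(b).
$$
This series is multiplicative under block diagonal sums of matrices.
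By \eqref{eqn: binomial series}, appending a zero column multiplies it by $1+u$, and appending the $1\times1$ block $(1)$ multiplies it by $u(1+u)$.
The perturbation in the next lemma is the one used in \cite[Theorem 4.1]{F26}.

\begin{lemma}
\label{lem: limit}
Suppose that $G_A$ has $p$ peaks of depth $\delta$ at positive degrees.
Then there is a smooth polytope of dimension $n+s-1$, with a regular unimodular flag triangulation, whose $f^\ast$-polynomial has $p$ peaks of depth $\delta$ at the same degrees.
\end{lemma}

\begin{proof}
Let $J$ be the all-ones matrix, and let $L$ be a positive integer.
In formula \eqref{eqn: cayley} for the matrix $LA+J$, the $j^{th}$ factor is $1+|b|+L\ell_j(b)$.
So $L^{-n}F(\C(LA+J);u)$ converges to $G_A$ as $L\to\infty$, coefficientwise in $z$ and hence coefficientwise in $u$.
The finitely many strict inequalities of Definition~\ref{def: peaks} therefore hold for large $L$.
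\end{proof}

Let $A_{m,r}$ be the $2r\times m$ matrix with columns indexed by $0,\ldots,m-1$ whose rows give the forms
$$
b_0+mb_i\qquad(1\leq i\leq r),
$$
each taken twice.
Apart from its zero columns, this is a matrix from the family used in \cite{F26} with every row repeated.

\begin{lemma}
\label{lem: cayley two-phase}
For $m=m(r)$, the series $G_{A_{m,r}}$ are polynomials in $u$ and form a two-phase family.
\end{lemma}

\begin{proof}
Put $k:=b_0$ and sum over the other coordinates of $b$.
By \eqref{eqn: Q series}, each of $b_1,\ldots,b_r$ contributes $m^2(1+u)Q_0(k/m,u)$.
Each of the remaining $m-1-r$ coordinates contributes $1+u$.
Therefore
$$
m^{-2r}G_{A_{m,r}}(u)=(1+u)^{m-1}\sum_{k\geq0}z^kQ_0(k/m,u)^r=B_{m,r}^{0}(u)+R_r(u),
$$
where $R_r$ collects the terms with $k\geq m$.
It suffices to check that $R_r$ satisfies the hypotheses of Proposition~\ref{prop: two-phase}.

The expression $Q_0(1+k/m,u)^r$ is a polynomial in $k$ and $u$ of total degree $2r$ with nonnegative coefficients.
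Every power of $k$ is a nonnegative combination of the binomial coefficients $\binom kj$.
So we can write
$$
Q_0(1+k/m,u)^r=\sum_{j=0}^{2r}\binom kjN_j(u),
$$
where $N_j$ has nonnegative coefficients and degree at most $2r-j$.
By \eqref{eqn: binomial series},
$$
R_r(u)=\frac{u^m}{1+u}\sum_{k\geq0}z^kQ_0(1+k/m,u)^r=u^m\sum_{j=0}^{2r}u^jN_j(u).
$$
Thus $R_r$ is a polynomial of degree at most $m+2r\leq4r$ with nonnegative coefficients.

These identities hold for $|z|<1$, so we may evaluate them at $z=\frac12$, where $u=1$.
We have $B_{m,r}^0(1)\geq2^{m-1}3^r$ and $m\log2\geq\tau r$.
Using Lemma~\ref{lem: rate}(1) and $r<m\leq2r$, we conclude that
$$
\frac{R_r(1)}{B_{m,r}^0(1)}\leq\sum_{k\geq m}2^{-k}e^{rg(k/m)}\leq\sum_{k\geq m}e^{-r\psi(k/m)}\leq\sum_{k\geq m}e^{-\kappa k/2}=O\big(e^{-\kappa r/2}\big).\qedhere
$$
\end{proof}

\subsection{The number and location of the peaks}
\label{subsec: location}
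With these two lemmas we obtain the smooth counterpart of Theorem~\ref{thm: simplices}.

\begin{theorem}
\label{thm: smooth}
There is a constant $\gamma>0$ with the following property.
For all integers $d$ and $p$ with $2\leq p\leq\gamma\sqrt d$, there is a smooth $d$-polytope with a regular unimodular flag triangulation whose $f^\ast$-vector has $p$ peaks of depth $\exp(\gamma d/p^2)$.
\end{theorem}

\begin{proof}
Choose $M$, $r$ and $m$ as in the proof of Theorem~\ref{thm: simplices}, and put
$$
N:=d+1-3M(m+2r)\geq1.
$$
Let $A$ be the block diagonal sum of $3M$ copies of $A_{m,r}$, with $N$ zero columns appended.
Its numbers of rows and columns add up to $d+1$, and
$$
G_A=(1+u)^N\,G_{A_{m,r}}^{3M}.
$$
The estimate \eqref{eqn: Lambda} holds again.
The result follows from Lemma~\ref{lem: cayley two-phase}, Proposition~\ref{prop: powers} and Lemma~\ref{lem: limit}.
\end{proof}

Our last theorem shows that the fractions $\frac12$ and $\frac34$ in \eqref{eqn: known ranges} cannot be improved for these polytopes.
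It also shows that no intermediate range of linear length is always monotone.

\begin{theorem}
\label{thm: location}
Let $\frac12\leq\alpha<\beta\leq\frac34$ and $p\geq2$.
For every sufficiently large $d$ there is a smooth $d$-polytope with a regular unimodular flag triangulation such that the sequence $(f_j^\ast)_{\alpha d<j<\beta d}$ has $p$ peaks of depth $2$.
\end{theorem}

\begin{proof}
Put $M:=p-1$, $\xi:=(\alpha+\beta)/2$ and $\delta:=(\beta-\alpha)/(60M)$.
Let $r:=\lfloor\delta d\rfloor$ and $m:=m(r)$, and define
$$
N:=d+1-3M(m+2r),\qquad N_2:=\lfloor(2\xi-1)N\rfloor,\qquad N_1:=N-2N_2.
$$
These integers are nonnegative for large $d$, since $12M\delta<1$ and $0<2\xi-1<\frac12$.
Let $A$ be the block diagonal sum of $3M$ copies of $A_{m,r}$ and $N_2$ copies of $(1)$, with $N_1$ zero columns appended.
Its numbers of rows and columns add up to $d+1$, and
$$
G_A=\Pi\cdot G_{A_{m,r}}^{3M},\qquad\Pi:=u^{N_2}(1+u)^{N_1+N_2}.
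$$
The polynomial $\Pi$ is a product of $N$ factors of degree one, and its mean is
$$
\pi=(N+N_2)/2=\xi N+O(1).
$$
Hence $|\pi-\xi d|\leq12M\delta d+O(1)$.
We also have $\Lambda\geq r^2/(3d)$, which tends to infinity with $d$.
By Proposition~\ref{prop: powers}, for large $d$ the polynomial $G_A$ has $p$ peaks of depth $2$ at degrees within
$$
24M\delta d+O(1)=\tfrac25(\beta-\alpha)d+O(1)
$$
of $\xi d$.
Lemma~\ref{lem: limit} transfers these peaks to a smooth $d$-polytope.
For large $d$, the corresponding indices of its $f^\ast$-vector lie strictly between $\alpha d$ and $\beta d$.
\end{proof}

\section{Closing Remarks}
\label{sec: closing}
The two families above show that unimodality of the $f^\ast$-vector follows neither from smoothness and a regular unimodular flag triangulation, nor from reflexivity and a regular unimodular triangulation.
They do not cover the intersection of these hypotheses.
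The triangulations in Section~\ref{sec: simplices} are not claimed to be flag, and we do not know whether a reflexive polytope that is smooth, or that has a flag unimodular triangulation, can have a nonunimodal $f^\ast$-vector.

Our examples also have very large dimension, because the two phases are close together.
Numerically, $c_1\approx0.66$ and $a(0)-a(c_1)\approx0.005$, and we have not tried to optimize the constant $\gamma$.
By \cite{BDHV24}, any example must have dimension at least $14$.
It would be interesting to find the least dimension in which a unimodular triangulation of a lattice polytope can have a nonunimodal face vector.

Finally, the valleys in Theorem~\ref{thm: simplices} are not visible as valleys of the $h^\ast$-vector.
That theorem therefore does not decide whether simplices with the integer decomposition property have unimodal $h^\ast$-vectors, a question raised in \cite{LZ26}.

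\begin{thebibliography}{99}

\bibitem{A05}
C. A. Athanasiadis.
\emph{Ehrhart polynomials, simplicial polytopes, magic squares and a conjecture of Stanley.}
J. Reine Angew. Math. 583 (2005): 163--174.

\bibitem{BDHV24}
M. Beck, D. Deligeorgaki, M. Hlavacek, and J. Valencia-Porras.
\emph{Inequalities for $f^\ast$-vectors of lattice polytopes.}
Adv. Geom. 24 (2024): 141--150.

\bibitem{BJM13}
M. Beck, P. Jayawant, and T. B. McAllister.
\emph{Lattice-point generating functions for free sums of convex sets.}
J. Combin. Theory Ser. A 120 (2013): 1246--1262.

\bibitem{BL81}
L. J. Billera and C. W. Lee.
\emph{A proof of the sufficiency of McMullen's conditions for $f$-vectors of simplicial convex polytopes.}
J. Combin. Theory Ser. A 31 (1981): 237--255.

\bibitem{Bj81}
A. Bj\"orner.
\emph{The unimodality conjecture for convex polytopes.}
Bull. Amer. Math. Soc. 4 (1981): 187--188.

\bibitem{Bj94}
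A. Bj\"orner.
\emph{Partial unimodality for $f$-vectors of simplicial polytopes and spheres.}
Contemp. Math. 178 (1994): 45--54.

\bibitem{BF05}
A. Bj\"orner and J. D. Farley.
\emph{Chain polynomials of distributive lattices are 75\% unimodal.}
Electron. J. Combin. 12 (2005): N4.

\bibitem{B06}
B. Braun.
\emph{An Ehrhart series formula for reflexive polytopes.}
Electron. J. Combin. 13 (2006): N15.

\bibitem{BD16}
B. Braun and R. Davis.
\emph{Ehrhart series, unimodality, and integrally closed reflexive polytopes.}
Ann. Comb. 20 (2016): 705--717.

\bibitem{B12}
F. Breuer.
\emph{Ehrhart $f^\ast$-coefficients of polytopal complexes are non-negative integers.}
Electron. J. Combin. 19.4 (2012): P16.

\bibitem{BR07}
W. Bruns and T. R\"omer.
\emph{$h$-vectors of Gorenstein polytopes.}
J. Combin. Theory Ser. A 114 (2007): 65--76.

\bibitem{DRS10}
J. A. De Loera, J. Rambau, and F. Santos.
\emph{Triangulations: structures for algorithms and applications.}
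Springer, 2010.

\bibitem{E62}
E. Ehrhart.
\emph{Sur les poly\`edres rationnels homoth\'etiques \`a $n$ dimensions.}
C. R. Acad. Sci. Paris 254 (1962): 616--618.

\bibitem{F26}
L. Ferroni.
\emph{Unimodality shenanigans in Ehrhart theory.}
Preprint available at \url{https://arxiv.org/abs/2609.10513} (2026).

\bibitem{HPPS21}
C. Haase, A. Paffenholz, L. C. Piechnik, and F. Santos.
\emph{Existence of unimodular triangulations -- positive results.}
Mem. Amer. Math. Soc. 270, no. 1321 (2021).

\bibitem{H92}
T. Hibi.
\emph{Dual polytopes of rational convex polytopes.}
Combinatorica 12 (1992): 237--240.

\bibitem{H63}
W. Hoeffding.
\emph{Probability inequalities for sums of bounded random variables.}
J. Amer. Statist. Assoc. 58 (1963): 13--30.

\bibitem{HKN25}
J. Hofscheier, V. Kurylenko, and B. Nill.
\emph{Examples of IDP lattice polytopes with non-log-concave $h^\ast$-vector.}
Preprint (2025).

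\bibitem{LZ26}
F. Liu and Z. Zhang.
\emph{Unimodality for IDP lattice simplices of prime normalized volume.}
Preprint available at \url{https://arxiv.org/abs/2609.19637} (2026).

\bibitem{V18}
R. Vershynin.
\emph{High-dimensional probability.}
Cambridge University Press, 2018.

\end{thebibliography}
\end{document}
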